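\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ER}{\ensuremath{\exists\mathbb{R}}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\pp}{\boldsymbol{p}}
\newcommand{\xx}{\boldsymbol{x}}
\newcommand{\zz}{\boldsymbol{z}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bd}{\boldsymbol{d}}

\title{A Short Proof of FIXP- and \ER-Hardness for Leontief Markets,\\ using Goods of Price Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
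\maketitle

\begin{abstract}
Garg, Mehta, Vazirani and Yazdanbod showed that the solutions of any system of polynomial equations, in a box in the non-negative orthant, can be realized as equilibrium prices of an exchange market with Leontief utilities. Their FIXP- and \ER-hardness results all follow from this theorem. This paper gives it a short proof. We obtain the following:
\begin{enumerate}
\item The full theorem follows from a single gadget, which has four agents and one extra good and enforces an inequality $ab\le cd$ among affine functions of the prices. The gadget is verified by one identity, and it needs no bound on the variables.
\item After a small change, whole equilibrium price vectors, and not just their projections, are in bijection with the solutions. Hence it is \ER-complete to decide whether a Leontief market has more than one equilibrium price vector, up to scaling. This answers the Leontief case of a question of the same authors.
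\end{enumerate}
The idea is to begin with a market that clears at all prices, and then to cut down its equilibria using goods that are in limited supply but are forced to be free.
\end{abstract}

\section{Introduction}

An agent with a Leontief utility function wants goods in fixed proportions, so her demand is about as simple as a demand can be. It is therefore striking that a market of such agents can solve arbitrary polynomial equations. This was proved by Garg, Mehta, Vazirani and Yazdanbod \cite{GMVY}. Given a system $F$ of polynomial equations whose variables lie in a box in the non-negative orthant, they build in polynomial time a Leontief exchange market with a good for each variable. The normalized equilibrium prices of these goods are exactly the solutions of $F$. It follows that finding an equilibrium is FIXP-hard and that deciding whether one exists is \ER-hard.

The hard part of their proof is multiplication. To enforce one product, they turn a price into a quantity of a good and route it through two converters, a combiner and a splitter. This takes twelve agents, along with more than a dozen two-agent submarkets that fix the prices of internal goods. It also takes an a priori bound on all variables, so that the devices hold enough stock.

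In this paper we prove the same theorem without these devices. One four-agent gadget handles products, linear equations and bounds alike. The entire proof consists of Lemma~\ref{lem.eq}, which restates the definition of equilibrium, and the three short lemmas of Section~\ref{sec.main}. It uses no outside result.

\subsection{Previous results on Leontief markets and exact equilibria}

Codenotti, Saberi, Varadarajan and Ye \cite{CSVY} encoded two-player games in Leontief exchange markets. They deduced that it is NP-hard to decide whether such a market has an equilibrium, and also whether it has more than one. Etessami and Yannakakis \cite{EY} introduced FIXP and proved that three-player Nash equilibrium is complete for it. Decision versions of that problem were shown to be \ER-complete in \cite{SS,GMVY18}. In economics, Mas-Colell \cite{MC} showed that any non-empty compact set of positive normalized prices is the equilibrium set of some exchange economy; that result allows general preferences and is not concerned with complexity.

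The closest work to ours is \cite{GMVY}, which contains the only earlier proof of the theorem that we know. More recently, FIXP-hardness has been established for Hylland--Zeckhauser equilibria by Liu, Tao and Yan \cite{LTY}, and for several second-price auction models by Shimizu \cite{Shi}. Both papers get their non-linearity from reciprocals. Ours also comes from quotients, but the models and the constructions are different.

\subsection{Technical contributions}

Take two agents who own bundles $\ba$ and $\bc$, and let both want goods in the proportions of $\ba+\bc$. If the bundles are worth $a$ and $c$, the agents buy the shares $a/(a+c)$ and $c/(a+c)$ of their joint endowment. So this pair clears \emph{whatever the prices are}, and it cannot disturb the rest of the market. Yet the shares are non-linear functions of the prices. It remains to constrain them.

\smallskip
\noindent{\bf Permits:} A permit is a good in unit supply that is forced to have price zero. Requiring it changes nobody's budget, but the total amount required must still be at most one.
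\smallskip

Take a second pair, with bundles $\bb$ and $\bd$, and let the owners of $\ba$ and $\bb$ each need one unit of a permit per unit of utility. There is enough of the permit exactly when
\[
\frac{a}{a+c}+\frac{b}{b+d}\le 1,\qquad\text{that is, when}\qquad ab\le cd .
\]
This is the whole gadget. To make permits free, we give all of them to one agent who wants only a good that she already owns entirely. Any income from permits would make her demand more of that good than exists.

Several ingredients are taken from \cite{GMVY}. These are the reduction of $F$ to linear relations and products, the agent who keeps the num\'eraire's price positive, the shift of variables away from zero, and the aim of making each gadget clear on its own. Their equality gadget also bounds a sum of two utilities by the supply of an exclusive good, although there the price of that good is unconstrained and both utilities end up equal to~$1$. The fact that agents with identical homothetic preferences act as one agent is classical \cite{Gorman}. What we add is the combination of such pairs with goods forced to be free, which lets the utilities vary and so gives multiplication directly.

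\medskip
\noindent{\bf Organization.}
Section~\ref{sec.model} describes the market model. Section~\ref{sec.nash} recalls the facts about games that are needed for the corollaries. The main theorem is proved in Section~\ref{sec.main}, and Section~\ref{sec.unique} treats uniqueness of equilibrium.

\medskip
\noindent{\bf Notation.}
We write $[n]=\{1,\dots,n\}$, and we compare vectors coordinatewise. The name of a good also stands for the bundle containing one unit of it, so bundles can be written as sums of goods.

\section{The Leontief Exchange Market Model}\label{sec.model}

An exchange market has finitely many divisible goods and finitely many agents. Agent $i$ is described by two non-negative rational vectors indexed by the goods, her \emph{endowment} $W_i$ and her \emph{requirement} $A_i\neq 0$. Her utility for a bundle $\xx\ge0$ is the Leontief function
\[
U_i(\xx)=\min_{j:\,A_{ij}>0}\ \frac{x_j}{A_{ij}} .
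\]
A vector $\pp\ge0$ is an \emph{equilibrium price vector} if there are bundles $\xx_i$ such that
\begin{itemize}
\item each $\xx_i$ maximizes $U_i$ subject to $\pp\cdot\xx_i\le \pp\cdot W_i$, and
\item $\sum_i\xx_i\le\sum_iW_i$, with equality for every good of positive price.
\end{itemize}
This is the definition used in \cite{GMVY}. Demanding equality for all goods would give the same price vectors, since a surplus of a free good can be handed to any agent. Positive multiples of an equilibrium price vector are again equilibrium price vectors.

When $\pp\cdot A_i>0$, we define the \emph{level} of agent $i$ to be
\[
\beta_i=\frac{\pp\cdot W_i}{\pp\cdot A_i},
\]
and we call $\beta_iA_i$ her \emph{demand}. The following description of equilibria is standard.

\begin{lemma}\label{lem.eq}
A vector $\pp\ge0$ is an equilibrium price vector if and only if $\pp\cdot A_i>0$ for all $i$ and
\begin{equation}\label{eq.feas}
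\sum_i\beta_iA_i\le\sum_iW_i .
\end{equation}
In that case \eqref{eq.feas} is tight for every good of positive price.
\end{lemma}
\begin{proof}
A bundle gives agent $i$ utility at least $t$ exactly when it contains $tA_i$. If $\pp\cdot A_i=0$, she therefore has no optimal bundle. Otherwise $\beta_iA_i$ is an optimal bundle, and every optimal bundle contains it. This proves necessity. Conversely, the two sides of \eqref{eq.feas} have the same value at prices $\pp$. So if \eqref{eq.feas} holds, it is tight for every good of positive price, and the bundles $\beta_iA_i$ form an equilibrium.
\end{proof}

\section{3-Nash and the Classes FIXP and \ER}\label{sec.nash}

This section is used only for the corollaries. FIXP is the class of search problems that reduce to finding a fixed point of a continuous self-map of a polytope, given by a circuit over $+,-,\times,/,\min,\max$ with rational constants. A reduction maps instances in polynomial time, and must recover each coordinate of a solution as a rational affine function of one coordinate of the target solution. The class \ER\ consists of the decision problems that reduce in polynomial time to the existential theory of the reals.

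\begin{theorem}\label{thm.nash}
For three-player games given by rational payoff tables, the following hold.
\begin{enumerate}
\item Finding a Nash equilibrium is FIXP-complete \cite{EY}.
\item Given also a rational $\rho\in[0,1]$, deciding whether some Nash equilibrium has all its probabilities at most $\rho$ is \ER-complete \cite{SS}.
\item Deciding whether there are at least two Nash equilibria is \ER-complete \cite{GMVY18}.
\end{enumerate}
\end{theorem}

Rescale the payoffs to lie in $[0,1]$. Let $z_{ks}$ be the probability that player $k$ uses strategy $s$. Let $\pi_k(\zz)$ be her expected payoff, and let $\pi_{ks}(\zz)$ be her expected payoff if she switches to $s$. These are polynomials of degree at most three. Consider the system, over all $k$ and $s$,
\begin{equation}\label{eq.nash}
\sum_{s'} z_{ks'}=1,\qquad \pi_{ks}(\zz)+\sigma_{ks}=\pi_k(\zz),\qquad 0\le z_{ks}\le\rho,\qquad 0\le\sigma_{ks}\le1 .
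\end{equation}
It says that no switch is profitable, and $\zz$ determines the slacks $\sigma_{ks}$. So its solutions correspond bijectively to the Nash equilibria with all probabilities at most $\rho$. For $\rho=1$ these are all the Nash equilibria.

\section{From Polynomial Systems to Leontief Markets}\label{sec.main}

We are given a system
\begin{equation}\label{eq.F}
F:\qquad f_i(z_1,\dots,z_n)=0\quad(i\in[m]),\qquad L_j\le z_j\le U_j\quad(j\in[n]),
\end{equation}
where the $f_i$ are rational polynomials, listed monomial by monomial, and $L_j,U_j\ge0$ are rational. As in \cite{GMVY}, $size[F]$ counts both the bits of this description and the degrees of the $f_i$.

\subsection{Preprocessing}

We first bring all constraints into one shape.

\begin{definition}
A \emph{positive form} is a function $a=a_0+a_1z_1+\dots+a_Nz_N$ with rational coefficients $a_0>0$ and $a_1,\dots,a_N\ge0$.
\end{definition}

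\begin{lemma}\label{lem.pre}
In time polynomial in $size[F]$ we can construct a system $R(F)$, in variables $z_1,\dots,z_N$ with $N\ge n$, that consists of inequalities
\[
ab\le cd\qquad(a,b,c,d\text{ positive forms}),
\]
such that projection onto $(z_1,\dots,z_n)$ is a bijection from the non-negative solutions of $R(F)$ to the solutions of $F$.
\end{lemma}
\begin{proof}
While some $f_i$ has a monomial of degree at least two, choose two of its variable factors $u,v$, possibly equal. Replace $uv$ in this monomial by a new variable $y$, and record the equation $y=uv$. Each step lowers the degree of a monomial, so there are polynomially many steps. The new variables are determined by the original ones, and they are non-negative when the original ones are.

Now every $f_i$ is affine. Move its negative terms to the other side, and write $f_i=0$ as two inequalities. These, and the bounds in \eqref{eq.F}, have the shape $\ell\le\ell'$, where $\ell,\ell'$ are affine with non-negative coefficients. Finally,
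\[
\begin{array}{rcl}
\ell\le\ell' &\iff& (1+\ell)\cdot1\le(1+\ell')\cdot1,\\[3pt]
y=uv &\iff& (1+u+v+y)\cdot1=(1+u)(1+v),
\end{array}
\]
and the last equation is again two inequalities of the required shape.
\end{proof}

\subsection{Market construction}

Let $R(F)$ have $K$ inequalities. The market $\CM$ has the following goods:
\begin{itemize}
\item a num\'eraire $G_0$ and a good $G_j$ for each variable $z_j$, with prices $p_0,p_1,\dots,p_N$;
\item a \emph{permit} $T_r$ for each inequality $r\in[K]$;
\item one further good $G_*$, with price $p_*$.
\end{itemize}
To a positive form $a$ we associate the bundle $\ba=a_0G_0+a_1G_1+\dots+a_NG_N$. If $p_0=1$, this bundle is worth $a(p_1,\dots,p_N)>0$, and we abbreviate this number to $a$.

The agents are listed in Table~\ref{tab.market}. There are two global agents, and four more for each inequality.

\begin{table}[ht]
\caption{The market $\CM$}\label{tab.market}
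\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|l|}
\hline
 & Agent & Endowment $W_i$ & Requirement $A_i$\\
\hline
Once & anchor & $G_0$ & $G_0$\\
 & issuer & $G_*+T_1+\dots+T_K$ & $G_*$\\
\hline
For the $r^{th}$ inequality, & $1$ & $\ba$ & $\ba+\bc+T_r$\\
$ab\le cd$ & $2$ & $\bc$ & $\ba+\bc$\\
 & $3$ & $\bb$ & $\bb+\bd+T_r$\\
 & $4$ & $\bd$ & $\bb+\bd$\\
\hline
\end{tabular}
\end{center}
\end{table}

\begin{lemma}\label{lem.free}
At every equilibrium of $\CM$, we have $p_0>0$ and $p_*>0$, and all permits have price zero.
\end{lemma}
\begin{proof}
Lemma~\ref{lem.eq}, applied to the anchor and the issuer, gives $p_0>0$ and $p_*>0$. Let $Q$ be the sum of the prices of the permits. The issuer demands $1+Q/p_*$ units of $G_*$, and only one unit exists. Hence $Q=0$.
\end{proof}

\begin{lemma}\label{lem.gadget}
Let $\pp\ge0$ have $p_0=1$ and $p_*>0$, and let all permits have price zero. Then $\pp$ is an equilibrium price vector of $\CM$ if and only if $(p_1,\dots,p_N)$ solves $R(F)$.
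\end{lemma}
\begin{proof}
Every requirement contains $G_0$ or $G_*$, and so has positive cost. By Lemma~\ref{lem.eq}, we only have to check \eqref{eq.feas}. The anchor and the issuer have level $1$, and the four agents of inequality $r$ have levels
\[
\beta_1=\frac{a}{a+c},\qquad \beta_2=\frac{c}{a+c},\qquad \beta_3=\frac{b}{b+d},\qquad \beta_4=\frac{d}{b+d}.
\]
Set the permits aside for a moment. The anchor and the issuer then demand just what they own. Since $\beta_1+\beta_2=1$, agents $1$ and $2$ together demand $\ba+\bc$, which is what they own. The same holds for agents $3$ and $4$. So demand equals supply for every good that is not a permit.

The supply of $T_r$ is $1$, and the demand for it is
\[
\beta_1+\beta_3=\frac{a}{a+c}+\frac{b}{b+d}=1+\frac{ab-cd}{(a+c)(b+d)} .
\]
This is at most $1$ exactly when $ab\le cd$.
\end{proof}

\subsection{Results}

We can now state and prove the main theorem of \cite{GMVY}.

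\begin{theorem}\label{thm.main}
Given a system $F$ as in \eqref{eq.F}, the Leontief exchange market $\CM$ can be constructed in time polynomial in $size[F]$; in particular, it has polynomial size. Every equilibrium of $\CM$ has $p_0>0$, and
\[
\{(p_1,\dots,p_n):\ \pp\text{ is an equilibrium price vector of }\CM,\ p_0=1\}
=\{\zz:\ \zz\text{ solves }F\}.
\]
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem.free} and~\ref{lem.gadget}, every equilibrium has $p_0>0$, and the equilibrium price vectors with $p_0=1$ are exactly those in which the permits are free, $p_*>0$, and $(p_1,\dots,p_N)$ is a non-negative solution of $R(F)$. By Lemma~\ref{lem.pre}, their projections are exactly the solutions of $F$.

The market has $4K+2$ agents and $N+K+2$ goods. Every number in it is $0$, $1$, a coefficient of $R(F)$, or a sum of two such coefficients. So the time bound also follows from Lemma~\ref{lem.pre}.
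\end{proof}

\begin{remark}
The upper bounds $U_j$ were treated as ordinary constraints and played no other role. The theorem therefore remains true if some or all of them are omitted.
\end{remark}

\begin{corollary}\label{cor.hard}
For Leontief exchange markets, finding an equilibrium is FIXP-hard, and deciding whether one exists is \ER-complete.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm.main} to the system \eqref{eq.nash}. For $\rho=1$ the market has an equilibrium, by Nash's theorem \cite{Nash}. Any equilibrium price vector, normalized by the num\'eraire as in \cite{GMVY}, contains a Nash equilibrium among its coordinates. For general $\rho$, the market has an equilibrium if and only if the game has one with all probabilities at most $\rho$. Both hardness claims now follow from Theorem~\ref{thm.nash}. For membership in \ER, Lemma~\ref{lem.eq} describes equilibria by the polynomial conditions $\pp\ge0$, $\pp\cdot A_i>0$, $\beta_i\,(\pp\cdot A_i)=\pp\cdot W_i$ and \eqref{eq.feas}.
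\end{proof}

Leontief utilities are piecewise-linear and concave, so both hardness results hold for that larger class. In \cite{GMVY} they are also transferred to markets with linear utilities and Leontief production, by a general reduction of Garg and Vazirani \cite{GV}. That step does not depend on how the exchange market was built, and it applies unchanged.

\section{Checking Uniqueness of Equilibrium}\label{sec.unique}

The reduction of \cite{GMVY} creates many equilibria for each solution, and its authors ask for the complexity of deciding whether a market has more than one. In our market the only spare parameter is $p_*$, and it is easily removed.

Add to $F$ a new variable $z_*$ with bounds $1\le z_*\le1$. Construct the market of Table~\ref{tab.market} for this system, but use the good of the variable $z_*$ as $G_*$ instead of a separate good. Call the result $\CM'$.

\begin{theorem}\label{thm.bij}
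Every equilibrium of $\CM'$ has $p_0>0$. The map $\pp\mapsto(p_1,\dots,p_n)$ is a bijection from the equilibrium price vectors of $\CM'$ with $p_0=1$ to the solutions of $F$.
\end{theorem}
\begin{proof}
Other agents now own $G_*$, so Lemma~\ref{lem.free} needs a new argument. At an equilibrium, the anchor and the issuer still force $p_0,p_*>0$. Scale so that $p_0=1$. If $T_r$ has price $q$, then agents $1$ and $2$ of inequality $r$ satisfy
\[
\beta_1+\beta_2=\frac{a}{a+c+q}+\frac{c}{a+c}\le1,
\]
and the inequality is strict if $q>0$. So they demand at most the $a_0+c_0>0$ units of $G_0$ that they own, and strictly less if $q>0$. The same is true of agents $3$ and $4$. The anchor and the issuer demand exactly as much $G_0$ as they own. Since $p_0>0$, the demand for $G_0$ must equal its supply, by Lemma~\ref{lem.eq}. Hence every permit is free.

The proof of Lemma~\ref{lem.gadget} applies to $\CM'$ word for word. So the equilibrium price vectors with $p_0=1$ are exactly those in which the permits are free and the variable goods are priced at a non-negative solution of the preprocessed system; such a solution has $p_*=1$. Lemma~\ref{lem.pre} now gives the bijection.
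\end{proof}

\begin{corollary}
It is \ER-complete to decide whether a Leontief exchange market has two equilibrium price vectors that are not proportional.
\end{corollary}
\begin{proof}
For hardness, apply Theorem~\ref{thm.bij} to \eqref{eq.nash} with $\rho=1$, and use the third part of Theorem~\ref{thm.nash}. For membership, ask for two distinct vectors, each summing to one, that satisfy the polynomial conditions in the proof of Corollary~\ref{cor.hard}.
\end{proof}

\section{Discussion}

Our FIXP-hardness has the same meaning as in \cite{GMVY}. The markets obtained from games do have equilibria, but this follows from Nash's theorem and not from a standard sufficient condition, such as strictly positive endowments. Can the reduction be made to satisfy such a condition? Our argument does not do this, because it relies on a single agent owning all the permits.

The proof also relies on a special feature of perfect complements: an agent can need a free good and still be content with a finite amount of it. This fails for CES utilities, for which FIXP-hardness was left open in \cite{CPY}. It would be interesting to find a substitute for permits in that setting.

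\end{document}
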